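# Howe duality modulo $\ell$ in banal and non-banal characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G,H)$ be a symplectic–orthogonal or unitary dual pair over a $p$-adic field, and let $\ell\nmid 2p$ be any prime. We prove Howe duality over $\overline{\mathbb F}_\ell$ for every irreducible representation whose semisimple $L$-parameter does not contain one explicit string of characters. Full Howe duality follows in every banal characteristic when the larger group is quasi-split, and also in many non-banal cases. In the stable range we give a numerical criterion, which is sharp in an infinite family. We also disprove Trias's conjectured bijection between characters of Bernstein centres.

## 1. Introduction

Let $F/\mathbb Q_p$ be finite, with residue field of order $q$. The case $p=2$ is allowed. Let $(G,H)=(G(W),G(V))$ be a symplectic–orthogonal dual pair (put $E=F$), or a unitary dual pair for a quadratic extension $E/F$. If the quadratic space has odd dimension, we replace the symplectic group by its metaplectic cover and consider only genuine representations. Fix a prime $\ell\nmid 2p$ and put $\mathbb F=\overline{\mathbb F}_\ell$.

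Trias [T1] constructed a universal Weil module as a first step towards an integral theta correspondence. It specializes to a Weil representation $\omega$ of $G\times H$ over $\mathbb F$. This depends on an additive character and on the usual characters $\chi_V,\chi_W$ of $E^\times$, for which we follow [GI, GT].

For irreducible smooth $\mathbb F$-representations $\pi$ of $G$ and $\sigma$ of $H$, put
$$m(\pi,\sigma)=\dim\operatorname{Hom}_{G\times H}(\omega,\pi\otimes\sigma).$$
Call $(\pi,\sigma)$ an *edge* if $m(\pi,\sigma)\ne0$. Call the edge *isolated* if $m(\pi,\sigma)=1$ and no other edge contains $\pi$ or $\sigma$. *Howe duality* says that every edge is isolated.

### Previous results

Over $\mathbb C$, Howe duality is due to Howe and Waldspurger for odd $p$, and to Gan–Takeda [GT] in general.

Recall that $\ell$ is *banal* for a group if it does not divide the pro-order. Over $\mathbb F$ the following was known.

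- Trias [T2] proved Howe duality outside a finite, non-explicit set of primes. He also gave a counterexample with $\ell\mid q-1$.
- Droschl [Dr] proved it when $\ell$ is *strongly banal*, that is, banal for the doubled group.
- For type II pairs, Mínguez proved the banal case in his thesis, and Moss–Trias [MT] constructed a correspondence between integral Bernstein centres.

I know of no earlier general duality theorem for type I pairs in non-banal characteristic.

### New results

Let $n_G$ be the dimension of the standard representation of the dual group. It is $\dim W+1$ for a symplectic group, $\dim W-1$ for an odd orthogonal group, and $\dim W$ otherwise, including the metaplectic case. Put
$$a=n_H-n_G,\qquad \alpha=\tfrac{1+a}{2},$$
and order the pair so that $a\ge0$.

Let $\nu=|\cdot|_E$, and let $d$ be its order modulo $\ell$. If $E=F$, put $f=\operatorname{lcm}(2,d)$. If $E\neq F$, let $f$ be the order modulo $\ell$ of $|\cdot|_F\,\omega_{E/F}$, where $\omega_{E/F}$ is the quadratic character. In all cases $f\in\{d,2d\}$.

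Write $\langle x\rangle_j$ for the multiset $\{\nu^x,\nu^{x+1},\dots,\nu^{x+j-1}\}$, and put $S_j=\langle\frac{1-j}2\rangle_j$. Define
$$\Sigma=\langle\alpha\rangle_b,\qquad\text{where } 1\le b\le f\text{ and } f\mid a+b.$$

Let $\Phi(\pi)$ be the multiset of unramified characters in $\varphi_\pi\chi_V^{-1}$, where $\varphi_\pi$ is the semisimple mod $\ell$ parameter of $\pi$ in the standard representation. Define $\Phi(\sigma)$ likewise, using $\chi_W$. Section 4 gives a precise definition, which covers the metaplectic group. Inclusions of multisets count multiplicities.

**Theorem A.** *Let $\ell\nmid 2p$ be arbitrary. If $\Sigma\not\subset\Phi(\pi)$, then every edge containing $\pi$ is isolated.*

In particular, it suffices that the single character $\chi_V\nu^\alpha$ be absent from the parameter. This holds even if $\ell\mid q-1$.

**Theorem B.** *Howe duality holds over $\mathbb F$ in each of the following cases.*

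1. *The interval $(a,n_H]$ contains no multiple of $f$.*
2. *The prime $\ell$ is banal for the quasi-split inner form of $H$.*

For quasi-split $H$, part 2 confirms for irreducible representations the prediction of [T1] that duality can fail only at primes dividing the pro-orders. Part 1 goes beyond the banal range. For $(\mathrm{Sp}_{2n},\mathrm O_{2h})$ with $h>n$, it requires only
$$\ell\nmid\prod_{i=h-n}^{h}(q^{2i}-1).$$
For fixed $n$ and $\ell$ with $f>2n+2$, this holds for infinitely many $h$.

**Theorem C.** *Suppose that $V$ has Witt index at least $\dim W$, and let $r$ be the Witt index of $W$. If $d$ divides none of $a+1,\dots,a+r$, then Howe duality holds. If $G=\mathrm{Sp}_{2r}$, $d$ is even and $3\le b\le d-3$, this condition is also necessary.*

The "bijection principle" of [T1] predicts that $\omega$ induces a bijection between those characters of the two Bernstein centres that occur in it.

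**Theorem D.** *Every edge satisfies $\Phi(\sigma)=\Phi(\pi)+S_a$. However, the bijection principle is false: it fails over $\mathbb F$ for $(\mathrm O_2,\mathrm{Sp}_4)$, with $\mathrm O_2$ anisotropic and unramified, when $p$ is odd and $\ell\mid q^2+1$.*

Theorems A, B and D use the classical local Langlands correspondence and its comparison with that of Fargues–Scholze [DvHKZ]. They therefore share the usual dependence of Arthur's work on the twisted weighted fundamental lemma. Theorem C uses none of this.

### Method

The outline, doubling followed by induction through Jacquet modules, is that of [GT]. The earlier modular proofs rely on the irreducibility of the theta lift $R(V)$ of the trivial representation, which fails in small characteristic.

We instead show that, after inverting one element of the integral Bernstein centre, $R(V)$ becomes a quotient of a degenerate principal series. We prove three such comparisons. The parameter of $\pi$ decides which one to use and which group to double.

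## 2. Conventions and known results

In §§2–7 the integer $a=n_H-n_G$ may have either sign, so all statements also apply with $G$ and $H$ exchanged. We call $a$ the *level* of $V$. It equals $\dim V-\dim W-\kappa$, where $\kappa=1,-1,0$ in the symplectic, orthogonal and unitary cases for $W$.

Let $\mathcal O$ be the ring of Witt vectors of $\mathbb F$. Identify an algebraic closure of its fraction field with $\mathbb C$, and take $\sqrt p\in\mathcal O$ positive. Lift the additive character and $\chi_V,\chi_W$ by Teichmüller representatives. By [T1], the Weil representation is defined over $\mathcal O$, independently of the model and compatibly with base change. Coefficients are $\mathbb F$ unless stated otherwise.

We allow a Weil representation to be twisted by a character of $G$ of finite order prime to $\ell$, and adjust $\chi_V$ accordingly. For orthogonal $G$, the spinor norm then allows $\chi_V$ to be any quadratic character. We call $\chi_V$ the *character* of the Weil representation. Always $\chi_V^2=1$ if $E=F$, and $\chi_V|_{F^\times}=\omega_{E/F}^{\dim V}$ if $E\ne F$.

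Induction and Jacquet functors are normalized. In $\rho\rtimes\tau$, a twist of $\rho$ by $\chi_V\circ\det$ is understood for $G$, and by $\chi_W\circ\det$ for $H$. So is the usual genuine character in the metaplectic case.

With the same twists, an admissible representation *has the word* $(x_1,\dots,x_t)$ if $\nu^{x_1}\otimes\dots\otimes\nu^{x_t}$ is a generalized eigencharacter of $\mathrm{GL}_1^t$ on its Jacquet module. For irreducible $\tau$, this means that $\tau\hookrightarrow\nu^{x_1}\times\dots\times\nu^{x_t}\rtimes\tau'$ for some irreducible $\tau'$. We use second adjointness only with admissible targets, where it follows from Casselman duality.

**(GL)** [MS, §7]. If $d\ge2$, then $\nu^x\times\dots\times\nu^x$ is irreducible. If $d\ge3$, then $\nu^x\times\nu^{x+1}$ has two composition factors: a character $\delta$, and $\mathrm{St}\subset\nu^{x+1}\times\nu^x$. In that case $\delta^e=\delta\times\dots\times\delta$, $\delta^e\times\nu^x$ and $\delta^e\times\nu^{x+1}$ are irreducible and independent of the order of their factors.

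**(K)** [K]; see [T2, §3] over $\mathbb F$. Let $W_0,V_0$ be obtained from $W,V$ by removing $k$ hyperbolic planes. The Jacquet module of $\omega$ for the Levi subgroup $\mathrm{GL}_k\times G(W_0)$ has a filtration with bottom piece
$$\operatorname{Ind}_{Q_k}^H\big(C_c^\infty(\mathrm{GL}_k)\otimes\omega_{W_0,V_0}\big).$$
Here $Q_k$ has Levi subgroup $\mathrm{GL}_k\times G(V_0)$, and the piece is zero if $V_0$ does not exist. Every other piece is parabolically induced from a Levi subgroup in which a factor $\mathrm{GL}_j\subset\mathrm{GL}_k$, $j\ge1$, acts by the character with word $(\alpha,\dots,\alpha+j-1)$.

### Degenerate principal series

Let $\mathbf W$ be a split space of dimension $2N$, of the same type as $W$, with group $\mathbf G$. Let $Y$ be a Lagrangian, with stabilizer $P=\mathrm{GL}(Y)\mathbf N$. Put $I(\xi)=\operatorname{Ind}_P^{\mathbf G}(\xi\circ\det)$.

Realize $\omega_{\mathbf W,V}$ on $C_c^\infty(\operatorname{Hom}(Y,V))$, with $H$ acting linearly, and let $R(V)$ be its space of $H$-coinvariants. Evaluation at $0$ gives
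$$\iota:R(V)\longrightarrow I(\chi_V\nu^{s_V}),\qquad s_V=\tfrac12(\dim V-N-\kappa).$$

In the next three statements $\mathbf W=W\oplus W^-$, so $s_V=a/2$. The group $G\times G$ maps to $\mathbf G$, and $\omega_{\mathbf W,V}$ restricts to a multiple of $\omega$ on the first factor.

**(MVW)** [MVW; T2, §2; T3]. The contragredient composed with the MVW involution is an exact contravariant involution $M\mapsto M^*$ on admissible representations. It fixes irreducible representations, and $I(\chi_V\nu^s)^*=I(\chi_V\nu^{-s})$. With the doubling see-saw, as in [GT], this gives
$$\sum_\sigma m(\pi,\sigma)\,m(\pi',\sigma)\le\dim\operatorname{Hom}_{G\times G}(R(V),\pi\otimes\pi'^\dagger).\tag{2.1}$$
Here $\pi'^\dagger$ is the contragredient of $\pi'$ twisted by a fixed character.

**(KR)** [KR; GT, §3]. This is an orbit decomposition, valid over $\mathcal O$ and $\mathbb F$. The representation $I(\chi_V\nu^{u/2})$ has a $G\times G$-filtration whose bottom piece is a twist of $C_c^\infty(G)$. The space of maps from this piece to $\pi\otimes\pi'^\dagger$ has dimension $1$ if $\pi\simeq\pi'$, and $0$ otherwise.

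The other pieces are indexed by $t\ge1$. The $t$-th piece is parabolically induced, with $\mathrm{GL}_t$ in the first copy of $G$ acting by $\chi_V\nu^{(u+t)/2}\circ\det$. If it maps nontrivially to $\pi\otimes\pi'^\dagger$, then second adjointness shows that $\pi$ has the word
$$(x_t,\dots,x_1),\qquad x_i=\tfrac{1-u}2-i.\tag{2.2}$$

**(DPS)** (Kudla–Rallis, Kudla–Sweet, Sweet, Yamana; see [GI, §7].) Over $\mathbb C$, $I(\xi)$ is irreducible unless $\xi=\chi'\nu^{\pm j/2}$, where $\chi'$ is the character of a Weil representation of level $-j\le0$.

If $j>0$, all composition factors but one, counted with multiplicity, are quotients of Weil representations $\omega_{\mathbf W,V'}$ of level $-j$ and character $\chi'$. If $a>0$, then $I(\chi_V\nu^{a/2})/R(V)$ is zero or a quotient of a Weil representation of level $-a$ and character $\chi_V$.

### Parameters

**(LLC)** (Arthur, Mok and their extensions to inner forms; Gan–Savin for the metaplectic group. See [AG, K, Mo] for the properties used.) An irreducible complex representation $\tau$ of $G$ has a semisimple parameter $\varphi_\tau$, an $n_G$-dimensional representation of the Weil group $W_E$. This assignment is compatible with parabolic induction and with twists. If $a\ge0$ and $\tau\otimes\tau'$ is an irreducible quotient of $\omega_{\mathbb C}$, then
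$$\varphi_{\tau'}\chi_W^{-1}=\varphi_\tau\chi_V^{-1}\oplus S_a.\tag{2.3}$$

**(FS)** For special orthogonal and unitary groups, invariant regular functions on the moduli scheme of parameters over $\mathcal O$ act through the Bernstein centre over $\mathcal O$ [FS, Ch. IX]. The resulting semisimple parameters in characteristic zero agree with the classical ones in the standard representation [DvHKZ, Theorem II].

## 3. Rallis's theorem over $\mathcal O$

The first assertion below adapts Rallis's argument [MVW, Ch. 3].

**Lemma 3.1.** *Over $\mathbb F$, the map $\iota$ is injective. Over $\mathcal O$, its cokernel is torsion-free. If $V$ has Witt index at least $N$, then $\iota$ is surjective over both rings.*

*Proof.* For a linear map $v$ into $V$, let $\operatorname{Gram}(v)$ be the pulled-back form. For a quotient $Y'$ of $Y$, let $\mu_{Y'}(\phi)$ be the push-forward under Gram of the measure $\phi\,dv$ on $\operatorname{Hom}(Y',V)$. By the formulas of the Schrödinger model, the values of the Fourier transform of $\mu_{Y'}(\phi)$ are, up to units, values of $\iota(\phi)$.

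Work over $\mathbb F$. Suppose that $\iota(\phi)=0$ and that $\phi$ vanishes on the maps of rank less than $r$. Its restriction to the set $X_r$ of maps of rank $r$ then has compact support. By Witt's theorem, the $H$-orbits in $X_r$ are the fibres of $v\mapsto(\ker v,\operatorname{Gram}v)$.

On injective maps $Y'\to V$, Gram is a submersion. So each orbit carries an invariant $\mathbb Z[1/p]$-valued measure, for which suitable small open sets have $p$-power volume. Integration therefore identifies the $H$-coinvariants of test functions on that orbit with $\mathbb F$.

For $\dim Y'=r$, the density of $\mu_{Y'}(\phi)=0$ is the orbital integral of $\phi$. So all orbital integrals on $X_r$ vanish. By localization over the orbit space, $\phi|_{X_r}$ vanishes in the coinvariants. Thus $\phi$ has the same class in $R(V)$ as a function vanishing in ranks $\le r$. Induction on $r$ proves injectivity.

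Over $\mathcal O$, suppose that $\iota(\phi)=\ell g$. By what we just proved, $\phi$ has the same class in the coinvariants as some $\ell\phi'$. Hence $g=\iota(\phi')$.

If the Witt index is at least $N$, Gram is a surjective submersion on injective maps $Y\to V$. The image of $\iota$ then contains all functions supported on the big cell. Their translates span the induced representation. ∎

## 4. An integral parameter polynomial

Let $Z_{\mathcal O}(G)$ be the Bernstein centre over $\mathcal O$. It consists of the elements of $Z_{\mathbb C}(G)$ that preserve $C_c^\infty(G,\mathcal O)$.

Choose a Frobenius element $w\in W_E$, with image $\varpi\in E^\times$. Let $I'$ be the kernel of the tame character from inertia onto $\mathbb Z_\ell$. For an irreducible complex representation $\tau$, put
$$P_\tau(T)=\det\big(T-e_{I'}w\mid\varphi_\tau\chi_V^{-1}\big),$$
where $e_{I'}$ is the projector onto $I'$-invariants. By (LLC), the coefficients are regular functions on the Bernstein variety. They define a monic polynomial $P_G\in Z_{\mathbb C}(G)[T]$. Define $P_H$ using $\chi_W$.

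We will use the following fact.

> $(\ast)$ A central element that kills every irreducible quotient of $\omega_{\mathbb C}$ kills $\omega_{\mathbb C}$.

Indeed, $\omega_{\mathbb C}$ is unitary and of countable dimension. Its direct integral decomposition is therefore defined pointwise [B], so irreducible quotients separate its vectors.

**Proposition 4.1.** *The coefficients of $P_G$ lie in $Z_{\mathcal O}(G)$. If $a\ge0$, then, as operators on $\omega_{\mathcal O}$,*
$$P_H(T)=P_G(T)\prod_{\xi\in S_a}(T-\xi(\varpi)).\tag{4.1}$$

*Proof.* Identity (4.1) holds on $\omega_{\mathbb C}$ by (2.3) and $(\ast)$.

On each component of the moduli scheme of parameters, $I'$ acts through a finite group of order prime to $\ell$. So the coefficients of the determinant are invariant regular functions over $\mathcal O$. Now (FS) gives integrality for unitary and special orthogonal groups. For a full orthogonal group we use the same distributions, which are invariant under the larger group.

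Let $G$ be symplectic or metaplectic. Add hyperbolic planes to $V$ until its Witt index is at least $\dim W$; this does not change $P_G$. Dividing (4.1) by its monic last factor shows that each coefficient $z$ of $P_G$ preserves $\omega_{\mathcal O}$. By Lemma 3.1, $z$ preserves $I(\chi_V\nu^{a/2})_{\mathcal O}$. It also preserves the submodule $C_c^\infty(G,\mathbb C)$ of (KR). Hence it preserves their intersection $C_c^\infty(G,\mathcal O)$. ∎

For irreducible $\pi$ over $\mathbb F$, specialize $P_G$ at the character by which the centre acts on $\pi$. **Define** $\Phi(\pi)$ to be the multiset of unramified characters whose values at $\varpi$ are the nonzero roots. This matches the description in §1, because a semisimple $\mathbb F$-representation of $W_E/I'$ is unramified.

By (4.1), every edge with $a\ge0$ satisfies
$$\Phi(\sigma)=\Phi(\pi)+S_a.\tag{4.2}$$
We also have
$$\pi\hookrightarrow\nu^x\rtimes\pi'\quad\Longrightarrow\quad\Phi(\pi)=\Phi(\pi')+\{\nu^x,\nu^{-x}\}.\tag{4.3}$$
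To see this, let $G'$ be the group of $\pi'$. The corresponding polynomial identity holds on $\nu^x\rtimes C_c^\infty(G',\mathbb C)$ by (LLC). It therefore holds over $\mathcal O$, and passes to subquotients.

Say that a Weil representation $\omega'$ for $(W,V')$, of level $-j\le0$ and character $\chi'$, is *congruent to $\omega$* if, for some sign,
$$\chi'\nu^{-j/2}\equiv\chi_V\nu^{\pm a/2}\pmod\ell.$$
Its *arc* is the multiset $\chi'\chi_V^{-1}S_j=\langle\frac{1\pm a}2\rangle_j$ of characters modulo $\ell$.

**Lemma 4.2.** *In this situation $f\mid j\pm a$. If the arc is not contained in $\Phi(\pi)$, then some $z\in Z_{\mathcal O}(G)$ kills $\omega'_{\mathcal O}$ and is nonzero on $\pi$.*

*Proof.* Modulo $\ell$ we have $\chi'/\chi_V=\nu^{(j\pm a)/2}$. Also $j\pm a\equiv\dim V-\dim V'\pmod 2$. If $E=F$, this integer is even and $\chi'/\chi_V$ is quadratic. If $E\ne F$, restriction to $F^\times$ gives $|\cdot|_F^{j\pm a}=\omega_{E/F}^{j\pm a}$. In both cases $f\mid j\pm a$.

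Put $Q(T)=\prod(T-\xi(\varpi))\in\mathcal O[T]$, with $\xi$ running over $\chi'\chi_V^{-1}S_j$ in characteristic zero. By (2.3), $Q$ divides $P_\tau$ whenever $\tau$ occurs in an irreducible quotient of $\omega'_{\mathbb C}$. By $(\ast)$, all coefficients of the remainder of $P_G$ modulo $Q$ kill $\omega'$. By hypothesis, one of them is nonzero on $\pi$. ∎

## 5. The composition factors of $R(V)$ modulo $\ell$

Here $\mathbf W$ is any split space. We adapt the notion of rank due to Howe and Li [Li].

The characters of $\mathbf N$ are indexed by forms $\beta$ on $Y$ of the same type as $V$. Write $M_\beta$ for the twisted Jacquet module. The *rank* of $M\neq0$ is the largest rank of a form $\beta$ with $M_\beta\ne0$. We have
$$R(V)_\beta=C_c^\infty(\operatorname{Gram}^{-1}(\beta))_H.\tag{5.1}$$

Fix $\beta$ of rank $r$ with $R(V)_\beta\neq0$. Write $Y=X\oplus Y_0$, where $Y_0$ is the radical of $\beta$. Put $V'=(X,\beta)$, so that $V\simeq V'\perp V''$.

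Let $Q=(\mathrm{GL}(X)\times\mathbf G_0)U$ be the stabilizer of $X$. Here $\mathbf G_0=G(\mathbf W_0)$, and $\mathbf W_0$ has Lagrangian $Y_0$. A subscript $0$ will denote objects attached to $\mathbf W_0$. Let $U_X\subset U$ be the subgroup acting trivially on $X^\perp$; its characters are the forms on $X$.

Apply Witt's theorem in the mixed model $C_c^\infty(\operatorname{Hom}(X,V))\otimes\omega_{\mathbf W_0,V}$. With $\chi_V=\chi_{V'}\chi_{V''}$, it gives
$$R(V)_{U_X,\beta}\simeq\omega_{\mathbf W_0,V'}\otimes R_0(V'').\tag{5.2}$$
The group $U$ acts on the first factor by the Heisenberg representation, and $\mathbf G_0$ acts diagonally. An element $h\in G(V')\subset\mathrm{GL}(X)$ acts by $\chi_V(\det h)\,\omega_{\mathbf W_0,V'}(h)\otimes1$.

By the Stone–von Neumann theorem, each subquotient $M$ of $R(V)$ satisfies $M_{U_X,\beta}=\omega_{\mathbf W_0,V'}\otimes J(M)$, where $J(M)$ is a subquotient of $R_0(V'')$. For a form $\beta_0$ on $Y_0$,
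$$J(M)_{\beta_0}\simeq M_{\beta|_X\oplus\beta_0}.\tag{5.3}$$

There are two consequences.

- The representation $R(V)$ has finite length. Indeed, by (5.3), Lemma 3.1 and the geometric lemma, $R(V)_\beta$ has finite length over $\mathrm{GL}(Y_0)$, and there are finitely many orbits of forms.
- If $M$ has rank $r$ and $M_\beta\ne0$, then $J(M)\ne0$ and $\mathbf N_0$ acts trivially on it.

**Proposition 5.1.** *Suppose $\dim V\le N$. Then $R(V)$ has exactly one composition factor of rank $\dim V$, counted with multiplicity. Every other composition factor is a subquotient of a Weil representation $\omega_{\mathbf W,V'}$ with*
$$\dim V'<\dim V,\qquad \chi_{V'}\nu^{s_{V'}}=\chi_V\nu^{\pm s_V}.$$

*Proof.* The Gram forms of rank $\dim V$ form one $\mathrm{GL}(Y)$-orbit. For these forms (5.1) is one-dimensional, by Witt's theorem. This proves the first assertion.

Let $M$ be another composition factor. Let $r<\dim V$ be its rank, and choose $\beta$ of rank $r$ with $M_\beta\ne0$. Put $N_0=N-r\ge1$. If $\mathbf G$ is orthogonal, then $r$ and $\dim V$ are even, so $N_0\ge2$.

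*Step 1: the character.* The quotient of $\mathbf G_0$ by the normal closure of $\mathbf N_0$ is abelian. It is trivial in the symplectic and metaplectic cases. In the other cases it is described by the determinant and the spinor norm. So $J(M)$ has a one-dimensional quotient $\eta$, and $\eta$ extends to a character of $\mathbf G$. In particular $J(M)$ is not genuine, so $\dim V''$ is even if $E=F$. Write $\eta=\eta_0\circ\det$ on $\mathrm{GL}(Y_0)$.

By Lemma 3.1, $\eta$ is a subquotient of $I_0(\chi_{V''}\nu^{s_V})$. Take Jacquet modules along the stabilizer of an isotropic line. On that of $\eta$, the group $\mathrm{GL}_1$ acts by $\eta_0\nu^{s_{V'}-(N_0-1)/2}$. On that of the induced representation, its generalized eigencharacters are $\chi_{V''}\nu^{\pm s_V-(N_0-1)/2}$. Hence $\eta_0\nu^{s_{V'}}=\chi_{V''}\nu^{\pm s_V}$.

Twist $\omega_{\mathbf W,V'}$ and $\omega_{\mathbf W_0,V'}$ by $\eta$. This replaces $\chi_{V'}$ by $\chi_{V'}\eta_0$ and gives the required identity of characters. In particular $\chi_{V'}/\chi_V$ is now unramified, so it is trivial on $\det G(V')$.

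By (5.2), applied to $V$ and to $V'$, both $M$ and $R(V')$ therefore surject onto the same representation $\omega_{\mathbf W_0,V'}$ of $(G(V')\times\mathbf G_0)U$. Let
$$\Gamma:S=M\oplus R(V')\longrightarrow\omega_{\mathbf W_0,V'}$$
be the sum of these surjections. Put $\lambda(v)=\Gamma(v)(0)$. The functional $\lambda$ is nonzero on each summand and factors through $S_\beta$.

*Step 2: $\lambda$ is an eigenfunctional for the stabilizer $P_\beta$ of $\beta$ in $P$.* This is clear for $G(V')$, $\mathrm{GL}(Y_0)$ and $\mathbf N$. It remains to consider $A=1+\operatorname{Hom}(Y/Y_0,Y_0)$.

For $g\in A$ and $v\in\operatorname{Gram}^{-1}(\beta)$, the maps $v$ and $vg$ have the same kernel and Gram form. So $A$ preserves each $H$-orbit. Being a union of compact groups, it also preserves the invariant measure on each orbit. Hence it acts trivially on the graded pieces of (5.1) for the filtration by the rank of $v$. Being a union of pro-$p$ groups, it acts trivially on $R(V)_\beta$. The same holds for $V'$, so $A$ acts trivially on $S_\beta$.

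*Step 3: the space $K=\{v\in S:\lambda(gv)=0\text{ for all }g\in P\}$ is $\mathbf G$-stable.* The set $P_\beta(P\cap Q)$ is dense in $P$, because the $A$-orbit of $X$ consists of all complements of $Y_0$. By Step 2 and smoothness, it suffices in the definition of $K$ to take $g\in P\cap Q$. This group contains $U$, which acts irreducibly on $\omega_{\mathbf W_0,V'}$. Therefore
$$K=\{v:\Gamma(gv)=0\text{ for all }g\in\mathrm{GL}(X)\}.$$
This space is $Q$-stable. It is $P$-stable by definition. Since $r<N$, the groups $P$ and $Q$ generate $\mathbf G$.

*Step 4.* The functional $\lambda$ embeds $S/K$, as a representation of $P$, in the representation induced from a character of $P_\beta$. This is a space of sections of a line bundle on the orbit of $\beta$.

By the Fourier transform on $\mathbf N$, any $P$-submodule is stable under cutting off to small compact open sets. So any two nonzero $P$-submodules have a nonzero element in common.

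Thus the images of $M$ and $R(V')$ in the $\mathbf G$-module $S/K$ meet. As $M$ is irreducible, it is a subquotient of $R(V')$. ∎

## 6. Three comparisons

From now on $\mathbf W=W\oplus W^-$. An element $z\in Z_{\mathcal O}(G)$ acts through the first copy of $G$. Inverting $z$ is an exact functor to representations of $G\times G$. If $z$ is nonzero on $\pi$, inverting it does not change spaces of maps to $\pi\otimes\pi'^\dagger$.

Say that *$u$ controls $\pi$* if, for some $z$ that is nonzero on $\pi$, the module $R(V)[1/z]$ is a quotient of $I(\chi_V\nu^{u/2})[1/z]$.

**Proposition 6.1.**

1. *If $a>0$ and $S_a\not\subset\Phi(\pi)$, then $a$ controls $\pi$.*
2. *Suppose in addition that $f\nmid a$, and that no Weil representation congruent to $\omega$ has its arc in $\Phi(\pi)$. Then $-a$ controls $\pi$.*
3. *Suppose that $\dim V\le\dim W$, and that no Weil representation congruent to $\omega$ of level less than $a$ has its arc in $\Phi(\pi)$. Then $-a$ controls $\pi$.*

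*Proof of 1.* By (DPS) and Lemma 4.2, some $z$ that is nonzero on $\pi$ kills the cokernel of $\iota$ over $\mathbb C$. The cokernel over $\mathcal O$ is torsion-free by Lemma 3.1, so $z$ kills it too. Hence, over $\mathbb F$,
$$R(V)[1/z]=I(\chi_V\nu^{a/2})[1/z].$$

*Proof of 3.* By Proposition 5.1 and Lemma 4.2, some $z$ that is nonzero on $\pi$ kills all composition factors of $R(V)$ except one, say $L$. By (MVW), $R(V)^*$ has the same composition factors. So
$$R(V)[1/z]\simeq L[1/z]\simeq R(V)^*[1/z].$$
By Lemma 3.1, $R(V)^*$ is a quotient of $I(\chi_V\nu^{-a/2})$.

*Proof of 2.* By Lemma 4.2, choose $z$ as in part 1 that also kills the finitely many congruent Weil representations. It suffices to prove
$$I(\chi_V\nu^{a/2})[1/z]\simeq I(\chi_V\nu^{-a/2})[1/z].\tag{6.1}$$
We deform both sides over a two-dimensional ring and compare them in codimension one.

Put $\Lambda=\mathcal O[[T]]$ and $\xi=\nu^{a/2}(1+T)^{\operatorname{val}}$. The modules $L_1=I(\chi_V\xi)$ and $L_2=I(\chi_V\xi^{-1})$ are free over $\Lambda$.

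The standard intertwining operator between them is a product of rank-one operators of a principal series containing $L_1$. Each rank-one operator is given by a geometric series. Its denominator has the form $1-c(1+T)^i$, with $c\in\mathcal O^\times$ and $i\ne0$. Its composite with the opposite operator is, up to a unit, an inverse product of Tate $\gamma$-factors, hence a ratio of products of such expressions. None of these expressions is divisible by $\ell$. So the intertwining operator identifies $L_1[1/g]$ with $L_2[1/g]$ for some $g\in\Lambda\setminus\ell\Lambda$.

Let $h$ be a prime factor of $g$. Put $A=(L_2)_{(h)}$ and $B=(L_1)_{(h)}$. Then $B/hB$ is a degenerate principal series in characteristic zero.

If $B/hB$ is not absolutely irreducible, its inducing character is $\chi'\nu^{\pm j/2}$ as in (DPS). The character $\chi'/\chi_V$ is unramified and conjugate self-dual, hence quadratic. Reducing modulo the maximal ideal of $\Lambda$ shows that the Weil representations in (DPS) are congruent to $\omega$. Since $f\nmid a$, Lemma 4.2 gives $j>0$. So in all cases at most one composition factor of $B/hB$ survives the inversion of $z$.

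The subrepresentations $\big((h^{-i}A\cap B)+hB\big)/hB$, for $i\in\mathbb Z$, increase from $0$ to $B/hB$. After inverting $z$, this filtration has at most one jump. Rescale $A$ by a power of $h$, and put $A'=A[1/z]$, $B'=B[1/z]$. We obtain
$$B'=(A'\cap B')+hB',\qquad hA'\cap B'\subset hB'.$$
The modules $A'$ and $B'$ are commensurable. So the first relation gives $B'\subset A'$, and the second gives $A'\subset B'$.

Since $\Lambda$ is factorial, there is a single $c\in\operatorname{Frac}(\Lambda)^\times$ such that $L_1[1/z]$ and $cL_2[1/z]$ agree at every prime of height one. Both modules are filtered colimits of free modules, so they are flat. A flat module over a factorial domain is the intersection of its localizations at primes of height one. Hence the two modules are equal. Reducing modulo $(\ell,T)$ gives (6.1). ∎

## 7. Passing to a smaller dual pair

Call $x\in\alpha+\mathbb Z$ *special* if $\nu^x\in\{\nu^\alpha,\nu^{1-\alpha}\}$. This notion is symmetric in $G$ and $H$.

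Say that an edge $(\pi,\sigma)$ *descends* if, after removing $k\ge1$ hyperbolic planes from both spaces, there is an edge $(\pi_0,\sigma_0)$ such that:

- $\pi\hookrightarrow\nu^{y_1}\times\dots\times\nu^{y_k}\rtimes\pi_0$ for some $y_i$, and likewise for $\sigma$ and $\sigma_0$;
- $(\pi,\sigma)$ is isolated if $(\pi_0,\sigma_0)$ is.

The level is unchanged, and $\Phi(\pi_0)\subset\Phi(\pi)$ by (4.3).

Case (i) of the next lemma is the argument of [GT]. Case (ii) adapts a derivative introduced over $\mathbb C$ by Atobe–Mínguez [AM].

**Lemma 7.1.** *An edge $(\pi,\sigma)$ descends in each of the following cases.*

(i) *$\pi$ has the word $(x)$, where $x$ is not special and $\nu^{2x}\neq1$.*

(ii) *$\pi$ has the word $(x,x+1)$, where neither letter is special, $\nu^{2x}=1$ and $d\ge3$.*

*Proof.* In case (i) put $\delta=\nu^x$. In case (ii) let $\delta$ be the character of $\mathrm{GL}_2$ in (GL). For irreducible $\tau$, choose an embedding $\tau\hookrightarrow\delta^e\rtimes\tau_0$ with $\tau_0$ irreducible and $e=e(\tau)$ maximal.

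We treat case (i) first. The proof shows that $e$ is constant along edges. In case (ii), the letter $x+1$ satisfies the conditions of (i). We may therefore assume that no representation connected to $\pi$ by edges has the word $(x+1)$, and we consider only such $\tau$.

*Claim.* Let $j\ge e$. In the Jacquet module of $\delta^e\rtimes\tau_0$, a subquotient of the form $\delta^j\otimes\tau'$ occurs only for $j=e$. It then occurs only in the top piece $\delta^e\otimes\tau_0$ of the geometric lemma.

In case (i), $\tau_0$ does not have the word $(x)$, and $\nu^{-x}\ne\nu^x$. The claim follows from the geometric lemma.

In case (ii), $\tau_0$ does not have the word $(x+1)$, because $\delta^e\times\nu^{x+1}\simeq\nu^{x+1}\times\delta^e$. An irreducible representation with the word $(x,x+1)$ embeds in some $\delta\rtimes\tau'$ or $\mathrm{St}\rtimes\tau'$. In the second case it has the word $(x+1)$. It follows that $e(\pi)\ge1$, and that $\tau_0$ does not have the word $(x,x+1)$.

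An irreducible representation of $\mathrm{GL}_3$ with the word $(x,x,x+1)$ is a subquotient of $\nu^x\times\delta$ or of $\nu^x\times\mathrm{St}$. The latter has no such word. The former is irreducible and also has the word $(x,x+1,x)$. So in a word $(x,\dots,x,x+1)$ of $\tau_0$, the last letter could be moved to the second position, which is impossible. Hence a word of $\tau_0$ that uses only the letters $x$ and $x+1$ uses only $x$.

Now apply the geometric lemma. Each factor $\delta$ contributes to the general linear part an initial piece of $(x,x+1)$ and the negative of a final piece. A nonempty final piece contributes $\nu^{-x-1}=\nu^{x-1}$, which does not occur in $\delta^j$ since $d\ge3$. So each letter $x+1$ of $\delta^j$ comes from a whole factor $\delta$. For $j\ge e$ this leaves only the top piece, with $j=e$. The claim is proved.

By Frobenius reciprocity, the claim implies that $\delta^e\rtimes\tau_0$ has irreducible socle. Thus $(e,\tau_0)$ determines $\tau$.

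Let $(\pi,\sigma)$ be any edge under consideration. By symmetry assume $e=e(\pi)\ge e(\sigma)$, and let $\delta^e$ be a representation of $\mathrm{GL}_k$. By Frobenius reciprocity, $m(\pi,\sigma)$ is at most the dimension of the space of maps from the Jacquet module of $\omega$ to $\delta^e\otimes\pi_0\otimes\sigma$.

No letter of $\delta$ is special, so only the bottom piece in (K) contributes. Apply second adjointness, and conjugate the opposite parabolic to $Q_k$. Writing $r_{Q_k}$ for the Jacquet functor, we get
$$m(\pi,\sigma)\le\dim\operatorname{Hom}\big(\delta^e\otimes\omega_{W_0,V_0},\ \pi_0\otimes r_{Q_k}(\sigma)\big).$$
The claim for $\sigma$ now gives $e(\sigma)=e$ and $m(\pi,\sigma)\le m(\pi_0,\sigma_0)$.

The same argument applies to every edge through $\pi$ or $\sigma$. Since $(e,\tau_0)$ determines $\tau$, the edge $(\pi,\sigma)$ is isolated if $(\pi_0,\sigma_0)$ is. ∎

For $u=\pm a$, define $t(u)\in\{1,\dots,d\}$ by $d\mid u+t(u)$. Put
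$$\Delta(u)=\big\langle\tfrac{1+u}2\big\rangle_{t(u)}.$$

**Lemma 7.2.** *Let $(\pi,\sigma)$ be an edge, and suppose that $u\in\{a,-a\}$ controls $\pi$. If the edge is not isolated and does not descend, then $W$ has Witt index at least $t(u)$, and $2\Delta(u)\subset\Phi(\pi)$.*

*Proof.* If $\pi$ had no word of the form (2.2), then (KR) and (2.1) would show that the edge is isolated. So it has such a word, of some length $t\ge1$.

The letter $x_i$ is special exactly when $d\mid i$ or $d\mid u+i$. Suppose $t<t(u)$. Then no letter is special. If $\nu^{2x_t}\ne1$, the edge descends by Lemma 7.1(i). Otherwise $d\mid u+2t-1$. This excludes $t=1$, since $t(u)>1$. So $t\ge2$ and $d\ge3$, and the edge descends by Lemma 7.1(ii).

Hence $t\ge t(u)$. The characters $\nu^{x_i}$ with $1\le i\le t(u)$ form $\Delta(u)$, and so do their inverses. Now apply (4.3). ∎

## 8. Proofs of Theorems A, B and C

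### Proof of Theorem A

Let $(\pi,\sigma)$ be an edge with $a\ge0$ and $\Sigma\not\subset\Phi(\pi)$. If $a=0$, the hypothesis is symmetric by (4.2). When $a=0$ and $E=F$, we may therefore take $H$ to be the orthogonal group. Then $\dim W\le\dim V$ in all cases.

We argue by induction on $\dim W$; the case $W=0$ is trivial. The hypothesis is inherited under descent. So it suffices to show that the edge is isolated or descends.

Put
$$c=f-b,\qquad \Sigma'=\langle1-\alpha\rangle_c,\qquad C=\langle\alpha\rangle_f,\qquad \Delta=\Delta(a).$$
Then $c\equiv a\pmod f$ and $\Sigma+\Sigma'=C$. Each character $\nu^{\alpha+i}$ has multiplicity $f/d\le2$ in $C$. There are two possibilities:

- (a) $b=t(a)$. Then $\Sigma=\Delta$.
- (b) $f=2d$ and $b=t(a)+d$. Then $c=d-t(a)$ and $\Sigma=2\Delta+\Sigma'$, with $\Delta$ and $\Sigma'$ disjoint.

By Lemma 4.2, the arc of a congruent Weil representation, on either side, is
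$$\langle\alpha\rangle_j\ \text{ with } j\equiv b\pmod f,\qquad\text{or}\qquad\langle1-\alpha\rangle_j\ \text{ with } j\equiv a\pmod f.\tag{8.1}$$

**Case 1: $S_a\subset\Phi(\pi)$.** We double the larger group $H$.

We have $a<f$, since otherwise $S_a\supset C\supset\Sigma$. So $S_a=\Sigma'$.

Choose a character $\xi$ whose multiplicity in $\Phi(\pi)$ is smaller than in $\Sigma$. Then $\xi\notin S_a$. Indeed, a member of $S_a$ has multiplicity at most $1$ in $\Sigma$ and at least $1$ in $\Phi(\pi)$. By (4.2), it follows that $\Sigma\not\subset\Phi(\sigma)$.

Every arc (8.1) with $j>a$ contains $\Sigma$: in the first form $j\ge b$, and in the second $j\ge f$. Apply Proposition 6.1(3) with the groups exchanged, so that the level is $-a$. It shows that $a$ controls $\sigma$.

We have $\Sigma'\subset\Phi(\sigma)$ and $\Sigma\not\subset\Phi(\sigma)$. In both (a) and (b) this gives $2\Delta\not\subset\Phi(\sigma)$. Lemma 7.2, applied to $\sigma$, finishes this case.

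**Case 2: $S_a\not\subset\Phi(\pi)$ and $2\Delta\not\subset\Phi(\pi)$.** Then $a>0$. Apply Proposition 6.1(1) and Lemma 7.2 with $u=a$.

**Case 3: $S_a\not\subset\Phi(\pi)$ and $2\Delta\subset\Phi(\pi)$.** Since $\Sigma\not\subset\Phi(\pi)$, we are in situation (b), and $\Sigma'\not\subset\Phi(\pi)$. In particular $1\le c<d$, so $f\nmid a$.

Every arc (8.1) contains $\Sigma$ or $\Sigma'$. So $-a$ controls $\pi$, by Proposition 6.1(2). Here $t(-a)=c$ and $\Delta(-a)=\Sigma'\not\subset\Phi(\pi)$. Apply Lemma 7.2 with $u=-a$. ∎

### Proof of Theorem B

In case 1 we have $a+b>n_H$, so $b>n_G$. As $\Phi(\pi)$ has at most $n_G$ members, Theorem A applies to every $\pi$.

In case 2, the orders of the finite classical groups show that $f>n_H$, which is case 1, with one exception: $H=\mathrm O_{2h}$ and $f=2h$.

In the exceptional case, suppose that an edge has $\Sigma\subset\Phi(\pi)$. By (4.2), $\Phi(\sigma)=\langle1-h\rangle_{2h}$. So $P_H(0)$ acts on $\sigma$ by $\nu^h(\varpi)$.

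Let $\chi$ be the discriminant character of $V$. It is the determinant of every complex parameter of $H$. If $\chi$ is ramified, then $P_H(0)=0$, a contradiction. If $\chi$ is unramified, then $P_H(0)\big(P_H(0)-\chi(\varpi)\big)=0$. Hence $\ell\mid q^h-\chi(\varpi)$. This integer divides the pro-order of the quasi-split form, contradicting banality. So Theorem A applies again. ∎

### Proof of Theorem C

By Lemma 3.1, $a$ controls every $\pi$, with $z=1$. The hypothesis says that $r<t(a)$. By the assertion on the Witt index in Lemma 7.2, every edge is isolated or descends. Both the stable range condition and the inequality $r<t(a)$ are inherited under descent. Induction proves sufficiency, without any use of parameters.

For necessity, note that $f=d$, that $b=t(a)$, and that $b$ is odd. Suppose $r\ge b$. We apply §§3 and 5 to $\mathbf W=W$, with $N=r$.

The character $\chi'=\chi_V\nu^{(a+b)/2}$ is quadratic modulo $\ell$. By Lemma 3.1, the $H$-coinvariants of $\omega$ are
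$$I(\chi_V\nu^{(a+r)/2})=I(\chi'\nu^{(r-b)/2}).$$
There are two quadratic spaces $V^\pm$ of dimension $b+1\ge4$ and discriminant character $\chi'$. Choose irreducible subrepresentations
$$M^\pm\subset R(V^\pm)\subset I(\chi'\nu^{(b-r)/2}).$$

Suppose that one of them, $M$, has rank $j<\min(b+1,r)$. Then $J(M)$ is a nonzero subrepresentation of a degenerate principal series, and $\mathbf G_0$ acts trivially on it. So the unnormalized inducing character $\chi_{V''}\nu^{\dim V''/2}$ is trivial. Thus $d$ divides $\dim V''=b+1-j$. This is impossible, since $0<b+1-j<d$.

Both $M^\pm$ therefore have rank $\min(b+1,r)\ge b$. No nondegenerate form of that dimension embeds in both $V^+$ and $V^-$. Hence $M^+\not\simeq M^-$. Their contragredients form two distinct edges with the trivial representation of $H$. ∎

## 9. Proof of Theorem D

The first assertion is (4.2).

For the second, let $W$ be the norm form of the unramified quadratic extension of $F$. Let $H=\mathrm{Sp}_4(F)$, with $p$ odd and $\ell\mid q^2+1$. Take the additive character to be unramified.

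The compact group $G=\mathrm O(W)$ has pro-order prime to $\ell$. So $1$ and $\det$ define different characters of its Bernstein centre over $\mathbb F$. We show that their partners define the same character of the centre $Z_{\mathbb F}(H)$.

The lift of $1$ embeds in an unramified principal series, by Lemma 3.1. The lift of $\det$ is the reduction of $\operatorname{c-Ind}_K^H\theta_{10}$ [HPS]. Here $K$ is a hyperspecial subgroup, and $\theta_{10}$ is the cuspidal unipotent representation of $\mathrm{Sp}_4(\mathbb F_q)$. Choose irreducible quotients $\sigma_1$ and $\sigma_2$ of these two lifts. The characters $1$ and $\det$ have the same parameter, so $\Phi(\sigma_1)=\Phi(\sigma_2)$ by (4.2).

Let $\mathcal M$ be the compact induction to $H$ of the trivial character of an Iwahori subgroup. The centre $Z_{\mathbb F}(H)$ acts on $\mathcal M$ through the centre of the Iwahori–Hecke algebra. By Bernstein's description, that centre is generated by the coefficients of $P_H$. So two irreducible subquotients of $\mathcal M$ with the same $\Phi$ define the same character of $Z_{\mathbb F}(H)$.

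Unramified principal series are generated by their Iwahori-fixed vectors. Hence $\sigma_1$ is a subquotient of $\mathcal M$.

By [FoS], the Brauer tree of the principal $\ell$-block of $\mathrm{Sp}_4(\mathbb F_q)$ is a line with successive vertices
$$1,\quad\theta_9,\quad\mathrm{St},\quad\text{the exceptional vertex},\quad\theta_{10}.$$
The exceptional characters are cuspidal. So there is an indecomposable cuspidal module $\rho$ with two composition factors: the reduction of $\theta_{10}$, and a factor $\rho_1$ of the reduction of $\mathrm{St}$.

By cuspidality and Mackey's formula, $\operatorname{End}_H(\operatorname{c-Ind}_K^H\rho)=\operatorname{End}_K(\rho)$, which is a local ring. So all irreducible subquotients of $\operatorname{c-Ind}_K^H\rho$ define the same character of the centre. They include $\sigma_2$ and an irreducible quotient $\sigma_3$ of $\operatorname{c-Ind}_K^H\rho_1$.

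Finally, $\sigma_3$ is a subquotient of $\mathcal M$, and $\Phi(\sigma_3)=\Phi(\sigma_2)=\Phi(\sigma_1)$. Hence $\sigma_1$, $\sigma_3$ and $\sigma_2$ all define the same character of $Z_{\mathbb F}(H)$. ∎
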